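\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\mathbf{k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\zt}{\Z^{\theta}}
\newcommand{\bq}{\mathfrak{q}}
\newcommand{\bp}{\mathfrak{p}}
\newcommand{\fO}{\mathfrak{O}_{\bq}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dpn}{\widetilde{\mathcal{B}}}
\newcommand{\lu}{\mathcal{L}}
\newcommand{\luq}{\lu_{\bq}}
\newcommand{\Ht}{\mathtt{H}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\jb}{\mathbf{j}}
\newcommand{\eb}{\mathbf{e}}
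\newcommand{\sfy}{\mathsf{y}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GKdim}{\operatorname{GKdim}}

\begin{document}

\title[The presentation of the Lusztig algebra]{A short proof of the presentation of the Lusztig algebra of a Nichols algebra of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\luq$ be the graded dual of the distinguished pre-Nichols algebra $\dpn_{\bq}$ of a finite-dimensional Nichols algebra of diagonal type. We give a short proof of the basis and the presentation of $\luq$ found by Andruskiewitsch, Angiono and Rossi Bertone. It rests on the factorization of $\dpn_{\bq}$ into a left and a right coideal subalgebra, which we deduce from the PBW theorem.
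\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $\ku$ is algebraically closed and has characteristic $0$. Let $\bq\in(\ku^\times)^{\theta\times\theta}$ be a matrix whose Nichols algebra has finite dimension. Three graded braided Hopf algebras come with $\bq$. Each extends the positive part of a quantum group at a root of unity:
\begin{itemize}[leftmargin=*,label=$\circ$]
\item The Nichols algebra $\cB_{\bq}$, for the small quantum group.
\item The distinguished pre-Nichols algebra $\dpn_{\bq}$ \cite{A-presentation,A-preNichols}, for the form of \cite{DK,DP}.
\item Its graded dual, the Lusztig algebra $\luq$, for the divided power form \cite{L}.
\end{itemize}
Andruskiewitsch, Angiono and Rossi Bertone described the last one:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The basis dual to the PBW basis of $\dpn_{\bq}$ consists of the ordered products of divided powers \cite[Lemma 4.6]{AAR}.
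\item The algebra $\luq$ is defined by divided power relations and commutation relations \cite[Theorem 4.7]{AAR}. Consequently it is noetherian, and its Gelfand-Kirillov dimension is the number of Cartan roots.
\end{enumerate}

Their proof expands the coproduct of an arbitrary PBW monomial by a double induction, and then treats three families of commutators one at a time. It draws on the coideal subalgebras of $\cB_{\bq}$ \cite{HS,AY}, the orthogonality of PBW bases \cite{A-convex}, the straightening formulas of \cite{HY-shapov,A-preNichols}, and the coproducts of the powers of root vectors \cite[4.9, 4.10]{A-preNichols}.

Here we prove (a) and (b) without these tools. Apart from basic facts on roots and skew-derivations, we quote only the Lusztig isomorphisms and the PBW theorem, which are needed to state the result. The argument has three parts:
\begin{itemize}[leftmargin=*,label=$\diamond$]
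\item Cutting the list of root vectors in two factors $\dpn_{\bq}$ as the product of a left and a right coideal subalgebra. The coproduct undoes this product, by a one-line computation. This gives (a).
\item The divided powers attached to an interval of roots then span a subalgebra. A comparison of degrees gives the shape of all the commutators at once.
\item The coideal property itself follows from the stability of the two factors under skew-derivations. This stability is read off from the PBW basis of a rotated reduced word.
\end{itemize}
Some summation ranges in the relations printed in \cite{AAR} have to be corrected; see Remark \ref{rem:ranges}.

Several ideas come from earlier work. The coideal property is known for $\cB_{\bq}$ \cite{HS,AY}, and for $\dpn_{\bq}$ it is used in \cite{AAR} with a reference to the argument of \cite{AY}. The link between Lusztig isomorphisms and skew-derivations goes back to \cite[Chapter 38]{L}, and rotating a reduced word is a standard device. Lemma \ref{lem:powers} is due to Angiono \cite{A-preNichols}, and we include a direct proof of it. Our use of separating linear forms is close to Baumann's theory of semistability in graded bialgebras \cite[\S 2]{B}. For $\bq$ in a one-parameter family, $\luq$ is also obtained by specialization in \cite{AV}.

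Section \ref{sec:prelim} fixes the notation. Section \ref{sec:nichols} proves the facts on $\dpn_{\bq}$ that replace those quoted in \cite{AAR}. The proof of (a) and (b) is in Section \ref{sec:lusztig}. Section \ref{sec:double} discusses what follows for Drinfeld doubles.

\section{Preliminaries and conventions}\label{sec:prelim}

\subsection{Conventions}
We write $\I_n=\{1,\dots,n\}$ and $\I=\I_\theta$. Let $(\alpha_i)_{i\in\I}$ be the standard basis of $\zt$. The height $\hgt\mu$ of $\mu\in\zt$ is the sum of its coordinates. Let $(\mu,\nu)\mapsto q_{\mu\nu}$ be the bicharacter with $q_{\alpha_i\alpha_j}=q_{ij}$. For $u,v$ of degrees $\mu,\nu$ we put $[u,v]_c=uv-q_{\mu\nu}vu$.

The numbers $(n)_q=1+q+\dots+q^{n-1}$ and $\binom{n}{m}_q$ are the usual Gaussian ones. If $q$ has order $N\geq 2$, then
\begin{equation}\label{eq:lucas}
\binom{N}{m}_q=0\quad (0<m<N),\qquad \binom{n}{N}_q=\lfloor n/N\rfloor\neq0\quad (n\geq N).
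\end{equation}

\subsection{Pre-Nichols algebras and skew-derivations}
We refer to \cite{AS} for the background. Let $R=\bigoplus_{\mu\in\N_0^\theta}R_\mu$ be a graded pre-Nichols algebra of $\bq$, with primitive generators $E_j$ of degree $\alpha_j$ and projection $\pi:R\to\cB_{\bq}$. The coproduct $\Delta(u)=u^{(1)}\ot u^{(2)}$ is an algebra map for the product
\[
(a\ot b)(a'\ot b')=q_{\deg b,\deg a'}\,aa'\ot bb'.
\]
If $A\subseteq R$ is a subalgebra, then $A^+=A\cap\ker\varepsilon$.

Let $\partial_j^K(u)\ot E_j$ and $E_j\ot\partial_j^L(u)$ be the components of $\Delta(u)$ in $R\ot R_{\alpha_j}$ and $R_{\alpha_j}\ot R$. For $u\in R_\mu$ and $v\in R_\nu$, multiplicativity and coassociativity give
\begin{align}
\label{eq:derK}
\partial_j^K(uv)&=q_{\alpha_j\nu}\,\partial_j^K(u)v+u\,\partial_j^K(v), & \Delta\partial_j^K&=(\id\ot\partial_j^K)\Delta,\\
\label{eq:derL}
\partial_j^L(uv)&=\partial_j^L(u)v+q_{\mu\alpha_j}\,u\,\partial_j^L(v), & \Delta\partial_j^L&=(\partial_j^L\ot\id)\Delta.
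\end{align}
A homogeneous element is called a \emph{constant} if it is killed by all the $\partial_j^K$, or by all the $\partial_j^L$. The only constants of $\cB_{\bq}$ are the scalars \cite{AS,H-isom}. Hence the constants of positive height in $R$ belong to $\ker\pi$.

\section{Nichols algebras of diagonal type}\label{sec:nichols}

From here on $\dim\cB_{\bq}<\infty$.

\subsection{Roots}
Let $c_{ii}=2$ and, for $j\neq i$,
\[
c_{ij}=-\min\{n\in\N_0:(n+1)_{q_{ii}}(1-q_{ii}^nq_{ij}q_{ji})=0\}.
\]
The reflections $s_i(\alpha_j)=\alpha_j-c_{ij}\alpha_i$ and the matrices $\rho_i(\bq)=(q_{s_i\alpha_j,s_i\alpha_k})_{j,k}$ define the Weyl groupoid. In a product of reflections, each factor is taken at the appropriate matrix.

We use the following standard facts \cite{H-Weyl,HY,CH}. The map $s_i$ carries the roots of $\rho_i(\bq)$ onto those of $\bq$. Each root is positive or negative, and the only roots in $\Z\alpha_i$ are $\pm\alpha_i$. Every reduced word extends to a longest one. If $i_1\dots i_M$ is a longest reduced word at $\bq$, then
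\[
\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}),\qquad k\in\I_M,
\]
lists the positive roots without repetition. Moreover $N_k=\ord q_{\beta_k\beta_k}$ satisfies $2\leq N_k<\infty$. We fix such a word and put $\bq_k=\rho_{i_k}\cdots\rho_{i_1}(\bq)$.

A vertex $i$ is \emph{Cartan} if $q_{ij}q_{ji}=q_{ii}^{c_{ij}}$ for all $j\neq i$. The set $\fO$ of \emph{Cartan roots} consists of the positive roots that are images, under the Weyl groupoid, of simple roots at Cartan vertices. Consider the subgroup
\[
P_{\bq}=\{\nu\in\zt: q_{\nu\mu}q_{\mu\nu}=1\text{ for all }\mu\in\zt\}.
\]

\begin{lemma}\label{lem:roots}
Let $k\in\I_M$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item There is a linear form $\lambda_k:\zt\to\Z$ such that $\lambda_k(\beta_l)$ is negative for $l<k$, zero for $l=k$ and positive for $l>k$.
\item If $\beta_k\in\fO$, then $N_k\beta_k\in P_{\bq}$ and $i_k$ is a Cartan vertex of $\bq_{k-1}$.
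\item If $\beta_k\in P_{\bq}$, then $\beta_k$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=s_{i_1}\cdots s_{i_{k-1}}$ and $i=i_k$.

(a) The root $w^{-1}\beta_l$ is negative for $l<k$ and positive for $l>k$. It lies in $\Z\alpha_i$ only for $l=k$. Let $\lambda_k(\mu)$ be the sum of the coordinates of $w^{-1}\mu$ other than the $i$-th.

(b) A vertex $j$ is Cartan if and only if every $q_{jt}q_{tj}$ is a power of $q_{jj}$, that is, $(\ord q_{jj})\alpha_j\in P_{\bq}$. Both claims follow, since $s_t(P_{\rho_t(\bq)})=P_{\bq}$ for all $t$.

(c) Here $\alpha_i\in P_{\bq_{k-1}}$, so that $c_{ji}=0$ at $\bq_{k-1}$ for all $j\neq i$. Thus $s_{i_{k-1}}\alpha_i=\pm\alpha_i$, which lies in $P_{\bq_{k-2}}$. Iterating, $\beta_k=\pm\alpha_i$.
\end{proof}

\subsection{Lusztig isomorphisms and PBW bases}
Let $R=\dpn_{\bq}$ be the distinguished pre-Nichols algebra \cite[3.1]{A-preNichols}. Its relations are those of $\cB_{\bq}$ in \cite[Theorem 3.1]{A-presentation}, with two changes. The powers of the Cartan root vectors are left out, and $(\ad_cE_i)^{1-c_{ij}}E_j=0$ is imposed for every Cartan vertex $i$ and every $j\neq i$.

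The Drinfeld double $U=U_{\bq}$ of $R\#\ku\zt$ is generated by three subalgebras: $R$, the group algebra $U^0$ of $\{K_\mu L_\nu:\mu,\nu\in\zt\}\simeq\Z^{2\theta}$, and an algebra $U^-$ with generators $F_j$ of degree $-\alpha_j$. Multiplication identifies $U$ with $R\ot U^0\ot U^-$, and also with $U^-\ot U^0\ot R$. Writing $K_j=K_{\alpha_j}$ and $L_j=L_{\alpha_j}$, we have \cite{H-isom,A-preNichols}
\begin{gather}
\notag K_\mu uK_\mu^{-1}=q_{\mu\nu}u,\qquad L_\mu uL_\mu^{-1}=q_{\nu\mu}^{-1}u,\qquad u\in U_\nu,\\
\label{eq:comm} uF_j-F_ju=\partial_j^K(u)K_j-L_j\partial_j^L(u),\qquad u\in R.
\end{gather}

Put $\widetilde N_k=\infty$ if $\beta_k\in\fO$, and $\widetilde N_k=N_k$ otherwise. Let $\Ht$ be the set of $\hb\in\N_0^M$ with $h_k<\widetilde N_k$ for all $k$. We call $\hb$ \emph{restricted} if $h_k<N_k$ for all $k$. The next theorem collects what we take from the literature.

\begin{theorem}\label{thm:pbw}
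\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item \cite[3.4]{A-preNichols} There are algebra isomorphisms $T_i:U_{\rho_i(\bq)}\to U_{\bq}$ with
\[
T_i(K_\mu L_\nu)=K_{s_i\mu}L_{s_i\nu},\qquad T_i(E_i)=F_iL_i^{-1},\qquad T_i(F_i)=K_i^{-1}E_i,
\]
and with $T_i(E_j)=(\ad_cE_i)^{-c_{ij}}E_j$, $T_i(F_j)\in U^-_{-s_i\alpha_j}$ for $j\neq i$.

\item \cite[3.5, 3.6]{A-preNichols} For any longest reduced word, define the root vectors $x_k=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$ and $f_k=T_{i_1}\cdots T_{i_{k-1}}(F_{i_k})$. Then the monomials
\[
x^{\hb}=x_M^{h_M}\cdots x_1^{h_1},\qquad f_M^{h_M}\cdots f_1^{h_1},\qquad \hb\in\Ht,
\]
form bases of $R$ and $U^-$ respectively, and $x_k^{N_k}=0$ if $\beta_k\notin\fO$.

\item \cite[4.5, 4.8, 4.9]{HY-shapov} The $\pi(x^{\hb})$ with $\hb$ restricted form a basis of $\cB_{\bq}$. \qed
\end{enumerate}
\end{theorem}

Let $R_{\leq k}$ be the span of the $x^{\hb}$ that involve only $x_1,\dots,x_k$. We define $R_{<k}$, $R_{\geq k}$ and $R_{>k}$ in the same way.

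\begin{lemma}\label{lem:stable}
$R_{\leq k}$ is a subalgebra stable under all the $\partial_j^K$, and $R_{\geq k}$ is a subalgebra stable under all the $\partial_j^L$.
\end{lemma}

\begin{proof}
Choose successively $i_{M+1},\dots,i_{2M}$ so that $i_{l+1}\dots i_{l+M}$ is a longest reduced word at $\bq_l$ for each $l$. The first $M-1$ roots of this word are images of positive roots under $s_{i_l}$. So its last root is $\alpha_{i_l}$, and its last root vectors are non-zero multiples of $E_{i_l}$ and $F_{i_l}$.

Fix $0\leq r\leq M$ and let $T=T_{i_1}\cdots T_{i_r}$. By the preceding paragraph, $T$ sends the two lists of root vectors of $i_{r+1}\dots i_{r+M}$, up to non-zero scalars, to
\begin{gather*}
x_{r+1},\dots,x_M,\ f_1L_{\beta_1}^{-1},\dots,f_rL_{\beta_r}^{-1};\\
f_{r+1},\dots,f_M,\ K_{\beta_1}^{-1}x_1,\dots,K_{\beta_r}^{-1}x_r.
\end{gather*}
The PBW monomials in these lists are therefore bases of the subalgebras $A_r=T(\dpn_{\bq_r})$ and $B_r=T(U^-_{\bq_r})$. The triangular decompositions give
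\begin{equation}\label{eq:intersect}
A_r\cap U^0R=R_{>r},\qquad B_r\cap U^0R=\bigoplus\nolimits_\mu K_\mu^{-1}(R_{\leq r})_\mu .
\end{equation}
In particular $R_{>r}$ and $R_{\leq r}$ are subalgebras.

By the Leibniz rules, it remains to show that $\partial_j^K(x_k)\in R_{\leq k}$ and $\partial_j^L(x_k)\in R_{\geq k}$ for all $j,k$. Write $\alpha_j=\beta_l$, so that $F_j\in\ku^\times f_l$. Let $C=x_kF_j-F_jx_k$. The case $l=k$ is trivial. In the other two we compare \eqref{eq:comm} with \eqref{eq:intersect}.

If $l<k$, then $A_{k-1}$ contains $x_k$ and $F_jL_j^{-1}$, hence $CL_j^{-1}$. Therefore $\partial_j^K(x_k)=0$ and $\partial_j^L(x_k)\in R_{\geq k}$.

If $l>k$, then $B_k$ contains $K_{\beta_k}^{-1}x_k$ and $F_j$, hence $K_{\beta_k}^{-1}C$. Therefore $\partial_j^L(x_k)=0$ and $\partial_j^K(x_k)\in R_{\leq k}$.
\end{proof}

\subsection{Powers of root vectors}
Let $J=\ker\pi$, and let $z_k=x_k^{N_k}$ for $\beta_k\in\fO$. The following facts are contained in \cite[\S 4]{A-preNichols}. The reduction to a simple root in (a) follows \cite{DK,A-preNichols}.

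\begin{lemma}\label{lem:powers}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $[z_k,R]_c=0$, and $\partial_j^K(z_k)=\partial_j^L(z_k)=0$ for all $j$.
\item $J=\sum_kz_kR$ is the span of the non-restricted $x^{\hb}$, and
\[
\Delta(z_k)\in z_k\ot1+1\ot z_k+J\ot J.
\]
\item The degree of a non-zero constant of $R$ belongs to $P_{\bq}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give $U$ a second grading, in which $E_j$ has degree $0$ and $F_j,K_j,L_j$ have degree $\alpha_j$. The part $D_{\bq}$ of degree $0$ is generated by the $E_j$, $F_jL_j^{-1}$ and $(K_jL_j^{-1})^{\pm1}$. Since $T_i$ acts on these degrees by $s_i$, it maps $D_{\rho_i(\bq)}$ onto $D_{\bq}$.

Let $i=i_k$, $N=N_k$ and $\bp=(p_{st})=\bq_{k-1}$. By Lemma \ref{lem:roots}, $i$ is a Cartan vertex of $\bp$. By \eqref{eq:lucas} and $N\geq1-c_{ij}$, we have in $U_{\bp}$
\[
E_i^NE_j-p_{ij}^NE_jE_i^N=(\ad_cE_i)^NE_j=0,\qquad j\neq i.
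\]
Also $E_i^N$ is primitive, so it commutes with each $F_j$ by \eqref{eq:comm}. It commutes with $K_jL_j^{-1}$ because $N\alpha_i\in P_{\bp}$. Hence $K_i^{-N}E_i^N$ centralizes $D_{\bp}$, and so $K_{\beta_k}^{-N}z_k$ centralizes $D_{\bq}$. This gives $[z_k,E_j]_c=0$ and $z_kF_j=F_jz_k$. Now apply \eqref{eq:comm}.

(b) By (a), $z_k\in J$, and $\sum_k z_kR$ is the span of the non-restricted monomials. It equals $J$ by Theorem \ref{thm:pbw}(c). By \eqref{eq:derK} and \eqref{eq:derL}, $\Delta(z_k)$ is a sum of tensor products of constants, and those of positive height lie in $J$.

(c) By (a), a constant $u\neq0$ can be written uniquely as $\sum_zzu_z$. Here $z$ runs over the ordered monomials in the $z_k$, and $u_z$ is a combination of restricted monomials. Choose $z$ of least height with $u_z\neq0$. Let $\partial$ be any of the skew-derivations that kill $u$. Up to non-zero scalars, $\partial$ commutes with multiplication by the $z_k$. By minimality, the coefficient of $z$ in $\partial(u)$ is thus a non-zero multiple of the restricted part of $\partial(u_z)$. So $\partial\pi(u_z)=0$. Therefore $\pi(u_z)$ is a scalar, and so is $u_z$. Hence $\deg u=\deg z$, which lies in $P_{\bq}$ by Lemma \ref{lem:roots}(b).
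\end{proof}

\subsection{Coideal subalgebras}
Multiplication $R_{>k}\ot R_{\leq k}\to R$ is bijective. Let $p_{>k}$ and $p_{\leq k}$ be the projections of $R$ onto the two factors given by $\id\ot\varepsilon$ and $\varepsilon\ot\id$. Since both factors are subalgebras,
\begin{equation}\label{eq:kernels}
\ker p_{>k}=R\,R_{\leq k}^+,\qquad \ker p_{\leq k}=R_{>k}^+\,R.
\end{equation}
Each kernel is spanned by the PBW monomials outside the corresponding factor.

\begin{lemma}\label{lem:cut}
Let $a\in R_{>k}$ and $b\in R_{\leq k}$ satisfy $\Delta(a)\in R\ot R_{>k}$ and $\Delta(b)\in R_{\leq k}\ot R$. Then $(p_{>k}\ot p_{\leq k})\Delta(ab)=a\ot b$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:kernels} to $\Delta(ab)\in(a\ot1+R\ot R_{>k}^+)(1\ot b+R_{\leq k}^+\ot R)$.
\end{proof}

\begin{proposition}\label{prop:coideal}
For all $k$ we have $\Delta(R_{\leq k})\subseteq R_{\leq k}\ot R$ and $\Delta(R_{\geq k})\subseteq R\ot R_{\geq k}$.
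\end{proposition}

\begin{proof}
We use induction on the height, for all $k$ at once. Assume both inclusions in heights less than $d$. As $\Delta$ is multiplicative, it suffices to show that $\Delta(x_k)\in R_{\leq k}\ot R_{\geq k}$ when $\hgt\beta_k=d$. Let $\xi\in R_\mu\ot R_\nu$ be a non-zero component of $\Delta(x_k)$ with $\mu,\nu\neq0$.

We claim that $\lambda_k(\mu)<0$, or equivalently $\lambda_k(\nu)>0$. Suppose not. Monomials of height less than $d$ do not involve $x_k$, so $(R_{\leq k})_\mu=0$ and $(R_{\geq k})_\nu=0$. Now $(\id\ot\partial_j^K)\xi$ is a component of $\Delta(\partial_j^Kx_k)$, which lies in $R_{\leq k}\ot R$ by Lemma \ref{lem:stable} and induction. Hence $(\id\ot\partial_j^K)\xi=0$ for all $j$. In the same way $(\partial_j^L\ot\id)\xi=0$ for all $j$. So there are non-zero constants of degrees $\mu$ and $\nu$. By Lemma \ref{lem:powers}(c), the non-simple root $\beta_k=\mu+\nu$ lies in $P_{\bq}$. This contradicts Lemma \ref{lem:roots}(c).

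Next let $u=(\id\ot\phi)\xi$ with $\phi\in R_\nu^*$. Since $\hgt\mu<d$, induction and Lemma \ref{lem:cut} give
\[
u=p_{>k}(u^{(1)})\,p_{\leq k}(u^{(2)}).
\]
By coassociativity, each degree of $u^{(1)}$ also occurs in the first factor of $\Delta(x_k)$, so $\lambda_k\leq0$ on it. But $\lambda_k>0$ on the degrees of $R^+_{>k}$. Therefore $u=p_{\leq k}(u)\in R_{\leq k}$. Symmetrically, cutting at $k-1$, we get $(\phi\ot\id)\xi\in R_{\geq k}$ for all $\phi\in R_\mu^*$.
\end{proof}

The claim in this proof and the quantum binomial formula yield
\begin{equation}\label{eq:power}
\Delta(x_k^n)\in\sum_{t=0}^n\binom{n}{t}_{q_{\beta_k\beta_k}}x_k^t\ot x_k^{n-t}+R\,R_{<k}^+\ot R_{>k}^+\,R .
\end{equation}
Indeed, the remaining terms have bidegrees $(\mu,\nu)$ with $\lambda_k(\mu)<0<\lambda_k(\nu)$. A PBW monomial of degree $\mu$ must then involve some $x_l$ with $l<k$, and one of degree $\nu$ some $x_l$ with $l>k$.

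\section{Lusztig algebras}\label{sec:lusztig}

The \emph{Lusztig algebra} $\luq$ is the graded dual of $R$. As in \cite{AAR}, its product is given by
\[
\langle yy',u\rangle=\langle y,u^{(2)}\rangle\langle y',u^{(1)}\rangle .
\]
Let $(y_{\hb})_{\hb\in\Ht}$ be the basis dual to $(x^{\hb})$, with $\deg y_{\hb}=\sum_kh_k\beta_k$. Let $(\eb_k)$ be the standard basis of $\Z^M$. We put $y_k^{(n)}=y_{n\eb_k}$ for $0\leq n<\widetilde N_k$, and $y_k^{(n)}=0$ for $n\geq\widetilde N_k$.

\subsection{Presentation}

\begin{lemma}\label{lem:basis}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $y_{\hb}=y_1^{(h_1)}\cdots y_M^{(h_M)}$ for all $\hb\in\Ht$.
\item For $k\leq l$, the $y_{\hb}$ with $\hb$ supported in $[k,l]$ span a subalgebra.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\hb$ be supported in $[1,k]$ and $\jb$ in $[k+1,M]$. Then $y_{\hb}$ factors through $p_{\leq k}$, and $y_{\jb}$ through $p_{>k}$. By Lemma \ref{lem:cut} and Proposition \ref{prop:coideal},
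\[
\langle y_{\hb}y_{\jb},ab\rangle=\langle y_{\hb},b\rangle\langle y_{\jb},a\rangle,\qquad a\in R_{>k},\ b\in R_{\leq k}.
\]
That is, $y_{\hb}y_{\jb}=y_{\hb+\jb}$.

(b) This span is the annihilator of $R\,R_{<k}^++R_{>l}^+\,R$, which is a coideal by Proposition \ref{prop:coideal}.
\end{proof}

Consider symbols $\sfy_k^{(n)}$, $k\in\I_M$, $n\in\N$. Put $\sfy_k^{(0)}=1$ and $\sfy^{\hb}=\sfy_1^{(h_1)}\cdots\sfy_M^{(h_M)}$. We call $\sfy_k^{(n)}$, and also $y_k^{(n)}$, a \emph{letter} if $0<n<N_k$, or if $n=N_k$ and $\beta_k\in\fO$.

Given letters $\sfy_k^{(m)}$ and $\sfy_l^{(n)}$ with $k<l$, let $\sfM(k,l,m,n)$ be the set of restricted $\hb$ supported in $[k,l]$ such that
\[
h_k<m,\qquad h_l<n,\qquad \sum\nolimits_sh_s\beta_s=m\beta_k+n\beta_l .
\]
For the same letters and $\hb\in\Ht$, let $\kappa_{\hb}=\langle y_l^{(n)}y_k^{(m)},x^{\hb}\rangle$. This is the coefficient of $x_k^m\ot x_l^n$ in $\Delta(x^{\hb})$.

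Let $\LL$ be the algebra generated by all the $\sfy_k^{(n)}$ with the relations
\begin{align}
\label{eq:rel1}\sfy_k^{(N_k)}&=0, &&\beta_k\notin\fO;\\
\label{eq:rel2}\sfy_k^{(m)}\sfy_k^{(n)}&=\binom{m+n}{n}_{q_{\beta_k\beta_k}}\sfy_k^{(m+n)}, &&m,n\in\N;
\end{align}
and, for each pair of letters with $k<l$,
\begin{align}
\label{eq:rel3}[\sfy_l^{(n)},\sfy_k^{(m)}]_c&=\sum_{\hb\in\sfM(k,l,m,n)}\kappa_{\hb}\,\sfy^{\hb},\qquad (m,n)\neq(N_k,N_l);\\
\label{eq:rel4}[\sfy_l^{(N_l)},\sfy_k^{(N_k)}]_c&=\kappa_{N_s\eb_s}\,\sfy_s^{(N_s)}+\sum_{\hb\in\sfM(k,l,N_k,N_l)}\kappa_{\hb}\,\sfy^{\hb}.
\end{align}
In \eqref{eq:rel4}, $\beta_s$ is the Cartan root with $k<s<l$ and $N_s\beta_s=N_k\beta_k+N_l\beta_l$. There is at most one, since distinct positive roots are not proportional. The term is omitted if there is none.

\begin{theorem}[cf.\ {\cite[Theorem 4.7]{AAR}}]\label{thm:main}
The assignment $\sfy_k^{(n)}\mapsto y_k^{(n)}$ defines an isomorphism of algebras $\Upsilon:\LL\to\luq$.
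\end{theorem}

\begin{proof}
We first check the relations in $\luq$. Relation \eqref{eq:rel1} holds by definition. By Lemma \ref{lem:basis}(b), $y_k^{(m)}y_k^{(n)}$ is a multiple of $y_k^{(m+n)}$, and \eqref{eq:power} gives the coefficient in \eqref{eq:rel2}.

Take two letters with $k<l$. By Lemma \ref{lem:basis}(b),
\[
y_l^{(n)}y_k^{(m)}=\sum\kappa_{\hb}\,y_{\hb},
\]
where $\hb$ is supported in $[k,l]$ and $\sum_sh_s\beta_s=m\beta_k+n\beta_l$. Applying $\lambda_l$ to this equality, we see that $h_k\geq m$ forces $\hb=m\eb_k+n\eb_l$. Applying $\lambda_k$, so does $h_l\geq n$. Thus there is one leading term, and all other terms have $h_k<m$ and $h_l<n$.

\smallskip
\emph{The leading term.} We evaluate on $\Delta(x_l^n)\Delta(x_k^m)$. Since $y_k^{(m)}$ kills $R\,R^+_{<k}$ and $y_l^{(n)}$ kills $R^+_{>l}\,R$, only the binomial sums in \eqref{eq:power} contribute. Their product is already written in the PBW basis, and $x_k^m\ot x_l^n$ arises only from $(1\ot x_l^n)(x_k^m\ot1)$. The coefficient is $q_{\beta_l\beta_k}^{mn}$, the scalar in the braided commutator.

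\smallskip
\emph{The non-restricted terms.} Suppose that another $\hb$ has $h_s\geq N_s$ for some $s$. Then $k<s<l$ and $\beta_s\in\fO$, and $x^{\hb}$ is a multiple of $z_su$ for a PBW monomial $u$. By Lemma \ref{lem:powers},
\[
\Delta(z_su)\in z_sR\ot R+R\ot z_sR+(J\ot J)\Delta(u).
\]
Both letters vanish on $z_sR$ and on $JR^+=\sum_tz_tR^+$. So $\kappa_{\hb}\neq0$ requires that $u=1$ and that neither letter vanish on $J$. This means $\hb=N_s\eb_s$ and $(m,n)=(N_k,N_l)$.

\smallskip
With Lemma \ref{lem:basis}(a), this proves \eqref{eq:rel3} and \eqref{eq:rel4}. So $\Upsilon$ is well defined and $\Upsilon(\sfy^{\hb})=y_{\hb}$ for $\hb\in\Ht$. It remains to show that these $\sfy^{\hb}$ span $\LL$.

By \eqref{eq:lucas}, \eqref{eq:rel1} and \eqref{eq:rel2}, the letters generate $\LL$, and $\sfy_k^{(n)}=0$ for $n\geq\widetilde N_k$. Define the \emph{content} of a word in the letters additively, with $\sfy_k^{(n)}$ of content $n\eb_k$. Order $\N_0^M$ lexicographically, starting from the first coordinate. This is a well-order compatible with addition.

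The words on the right of \eqref{eq:rel3} and \eqref{eq:rel4} have smaller content than those on the left, because they are supported in $[k,l]$ and have $h_k<m$. Hence, modulo words of smaller content, a word of content $\hb$ is a multiple of the same word sorted by increasing lower index. By \eqref{eq:rel2}, the sorted word is a multiple of $\sfy^{\hb}$, which is zero unless $\hb\in\Ht$. Induction on the content finishes the proof.
\end{proof}

\begin{remark}\label{rem:ranges}
Relations \eqref{eq:rel1}--\eqref{eq:rel4} are those of \cite{AAR}, with the ranges made precise in three respects. The leading monomial is excluded from the sums. The case $m<N_k$, $n=N_l$ is included; it appears in \cite[Example 4.8]{AAR}. Finally, $h_k$ and $h_l$ may vanish, whereas the sums printed in \cite{AAR} for $m=N_k$ require $h_k>0$.

The last change is necessary. Let $\ord q=3$, $q_{11}=q_{12}q_{21}=q$ and $q_{22}=q^2$. This is of Cartan type $B_2$, with all $N_k=3$. For the word $1212$, the root vectors are, up to scalars,
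\[
x_1=E_1,\quad x_2=(\ad_cE_1)^2E_2,\quad x_3=(\ad_cE_1)E_2,\quad x_4=E_2.
\]
The coproducts of $x_2$ and $x_3$ contain $(1-q)(1-q^2)\,x_1^2\ot x_4$ and $(1-q)\,x_1\ot x_4$. So $x_1^3\ot x_4^2$ occurs in $\Delta(x_3x_2)$, and $x_1^3\ot x_4^3$ in $\Delta(x_4x_3x_2)$. Hence both $[y_4^{(2)},y_1^{(3)}]_c$ and $[y_4^{(3)},y_1^{(3)}]_c$ have a restricted term with $h_1=0$.
\end{remark}

\subsection{Noetherianity and Gelfand-Kirillov dimension}
These follow by the filtration argument of \cite{DP,AAR}.

\begin{corollary}\label{cor:noeth}
The algebra $\luq$ is finitely generated and noetherian, and $\GKdim\luq=|\fO|$.
\end{corollary}

\begin{proof}
There are finitely many letters. Filter $\luq$ by the content of words. In the associated graded algebra the letters commute up to non-zero scalars. That algebra is thus a quotient of a quantum affine space, hence noetherian. As the filtration is well-ordered, $\luq$ is noetherian too.

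The Gelfand-Kirillov dimension of a finitely generated connected graded algebra is the growth rate of its partial sums of dimensions. The number of $y_{\hb}$ of height at most $d$ grows like $d^{|\fO|}$.
\end{proof}

\section{Quantum divided power algebras}\label{sec:double}

In \cite[\S 5]{AAR} these results are applied to a Drinfeld double of the bosonizations of $\luq$ and $\lu_{\bq^t}$. We do not assert that this double exists, because the pairing prescribed in \cite[Lemma 5.1]{AAR} need not exist. For instance, let $\theta=1$ and $q_{11}=-1$, and let $v\in\lu_{\bq^t}$ be the generator of height one. Then $v^2=0$, while the rules of the pairing give $(y_1^{(2)}\,|\,v^2)=(y_1^{(1)}\,|\,v)^2=1$.

The conclusions drawn there do hold whenever the double is defined. They use only its triangular decomposition and the shape of the cross relations in \cite[Proposition 5.4]{AAR}, which we take as hypotheses. For $g\in G=\Z^{2\theta}$, let $|g|$ be its length in the standard generators. The height of a homogeneous element is the height of its degree.

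\begin{proposition}
Let $\cU$ be an algebra with subalgebras $\luq$, $\ku G$ and $\lu_{\bq^t}$, such that multiplication $\luq\ot\ku G\ot\lu_{\bq^t}\to\cU$ is bijective. Assume the following for all homogeneous $y\in\luq$ and $v\in\lu_{\bq^t}$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Each $g\in G$ commutes with $y$ and $v$ up to non-zero scalars.
\item $vy-yv$ is a combination of elements $y'gv'$ with $\hgt y'+|g|+\hgt v'<\hgt y+\hgt v$.
\end{enumerate}
Then $\cU$ is presented by the relations of its three factors, together with \textup{(i)} and \textup{(ii)} for letters. It is noetherian, and $\GKdim\cU=2|\fO|+2\theta$.
\end{proposition}

\begin{proof}
Give each letter its height as weight, and give weight $1$ to the generators of $G$ and their inverses. By induction on the weight, the listed relations turn a word of weight $d$ into a combination of basis elements $y_{\hb}\,g\,v_{\jb}$ of weight at most $d$. Here $(v_{\jb})$ is the dual PBW basis of $\lu_{\bq^t}$. This gives the presentation.

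The matrices $\bq$ and $\bq^t$ have the same Cartan roots. So the number of these basis elements grows like $d^{2|\fO|+2\theta}$, which gives the dimension. Finally, filter the words lexicographically by their weight and then by their two contents. The generators commute up to non-zero scalars in the associated graded algebra, and we conclude as in Corollary \ref{cor:noeth}.
\end{proof}

\end{document}
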